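\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Cantor}{2^\omega}
\newcommand{\OneGEN}{1\text{-}\mathsf{GEN}}
\newcommand{\FIP}{\mathsf{FIP}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\restr}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\W}{\mathrm W}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Uniform outputs of iterated FIP]{
No Iteration of the Finite Intersection Principle\\
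Uniformly Yields a 1-Generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Turing degrees can be obtained uniformly from the
finite intersection principle (FIP). Suppose that FIP is called
repeatedly along a computable well-order, and that one Turing
functional is total on all resulting runs. Then either some output is
computable, or there are outputs in every degree that bounds a Cohen
$1$-generic. This is optimal. It follows that $1$-genericity is not
Weihrauch reducible to any iteration of FIP, and is not generalized
Weihrauch reducible to FIP. This strengthens a theorem of Cintioli
about a single call. Moreover, $\alpha$ calls uniformly embed a
countable partial order into the Turing degrees if and only if it is a
well-order of type at most $\alpha+1$. In the other direction, one
call and a choice between two functionals always suffice to obtain a
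$1$-generic. The proofs are elementary and relativize.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{finite intersection principle} (FIP) states that a countable
family of subsets of $\N$, not all empty, has a subfamily that is
maximal subject to any two or more, but finitely many, distinct
members having a common element. Its effective study was begun by
Dzhafarov and Mummert~\cite{DM13}. Diamondstone, Downey, Greenberg,
and Turetsky~\cite{DDGT} showed that every Cohen $1$-generic computes
solutions to all computable instances. Cholak, Downey, and
Igusa~\cite{CDI} then built a computable instance each of whose
solutions computes a $1$-generic. Their proof supplies infinitely many
functionals, at least one of which works on any given solution.

Cintioli~\cite{CintioliW} recently proved that, for every computable
instance, no single functional produces a $1$-generic from all
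solutions. Thus the problem $\OneGEN$ of finding a $1$-generic
relative to a given oracle, studied in~\cite{BHK}, is not Weihrauch
reducible to FIP. This answered \cite[Question~9.10.25]{DMbook}. His
proof uses a $1$-generic that computes no perfect tree of $1$-generics
\cite[Theorem~7.23]{HJS}, whose existence is derived from Kumabe's
theorem on strong minimal covers~\cite{Kumabe}.

Cintioli's theorem concerns one call to FIP and one class of outputs.
Here we allow transfinitely many calls and arbitrary outputs. A
\emph{computable iteration of length $\alpha\ge1$} consists of calls
to FIP indexed by a computable well-order of type $\alpha$, each
instance being computed uniformly from the answers to the earlier
calls. A \emph{run} is a sequence of correct answers, each given as an
enumeration in which order and repetitions are arbitrary. Formal
definitions are in Section~\ref{sec:conditions}. Recall that
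$G\in\Cantor$ is \emph{$1$-generic} if, for each c.e.\ set
$U\subseteq2^{<\omega}$, some prefix of $G$ either lies in $U$ or has
no extension in $U$.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a Turing functional that is total on every run of a
computable iteration of FIP. Then at least one of the following holds.
\begin{enumerate}
\item There is a run $J$ such that $\Phi^J$ is computable.
\item For every set $C$ that computes a $1$-generic, there is a run
$J$ such that $\Phi^J\equiv_T C$.
\end{enumerate}
\end{theorem}

The set $\varnothing'$ computes a $1$-generic. A $1$-generic $G$ is
not computable, and it does not compute $\varnothing'$, because
$G'\equiv_T G\oplus\varnothing'$~\cite{Jockusch}. Hence the outputs
cannot all be $1$-generic, or even all of $1$-generic degree. For
length one, this contains \cite[Theorem~1]{CintioliW}. The class of
degrees in (2) cannot be enlarged, as the identity functional on the
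instance of~\cite{CDI} shows.

The same method determines which configurations of degrees can be
obtained. An iteration \emph{realizes} a partial order $(E,\le)$ if
there are functionals $\Phi_x$ for $x\in E$, total on all runs, such
that on every run $J$ we have
$x\le y\iff\Phi_x^J\le_T\Phi_y^J$.

\begin{theorem}\label{thm:orders}
Let $\alpha\ge1$ be a computable ordinal. A countable partial order is
realized by a computable iteration of length $\alpha$ if and only if
it is a well-order of type at most $\alpha+1$.
\end{theorem}

In particular, no iteration uniformly produces two Turing incomparable
reals, such as the two halves of a $1$-generic. The failure to produce
a $1$-generic also persists if the final computation may use weak
K\H{o}nig's lemma.

\begin{theorem}\label{thm:closed}
Suppose that an oracle machine enumerates, from every run $J$ of a
computable iteration, the complement of a nonempty closed set
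$P^J\subseteq\Cantor$. Then some $P^J$ contains a real that is not
$1$-generic.
\end{theorem}

On the other hand, the infinitely many functionals of~\cite{CDI} can
be reduced to two.

\begin{theorem}\label{thm:two}
There are an FIP instance $\mathcal A^X$, computable uniformly in an
oracle $X$, and functionals $\Gamma_0,\Gamma_1$ with the following
property. For every $X$ and every solution $S$ of $\mathcal A^X$, both
$\Gamma_0^{X\oplus S}$ and $\Gamma_1^{X\oplus S}$ are total, and at
least one of them is $1$-generic relative to $X$.
\end{theorem}

So one bit of advice achieves what no number of further calls can.
Section~\ref{sec:weihrauch} draws the consequences for Weihrauch
reducibility, including a classification of the degree-invariant
problems without instance-computable solutions that reduce to FIP.

We take from~\cite{CintioliW} the division into cases according to
whether different enumerations of the same set can give different
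outputs, and the treatment of the case in which they cannot. The other
case is handled differently, and neither \cite{HJS} nor \cite{Kumabe}
is used. Suppose that two finite enumerations with the same range
already give incompatible outputs. An index can be added to one of
them exactly when it can be added to the other. We therefore continue
along the first by default, and keep the second in reserve for adding
a designated index. The output reveals which was used. In this way it
recovers the whole construction, together with any bits that we choose
to insert, much as in Friedberg's jump inversion~\cite{Friedberg}. For
iterations, an ordinal rank identifies the calls to which this
argument applies.

\section{Finite conditions for iterations}\label{sec:conditions}

A \emph{complex} is a collection $\mathcal C$ of finite subsets of
$\N$ that contains $\varnothing$ and is closed under taking subsets
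and under adding the element $0$. A set is
\emph{$\mathcal C$-centered} if all its finite subsets lie in
$\mathcal C$. Each centered set is contained in a maximal one, and
each maximal one contains $0$. The element $0$ serves as a pause in
enumerations. An \emph{enumeration} of a set is any total sequence
having that set as its range.

Solutions of FIP are presented as sequences of sets. The following
routine translation allows us to work with complexes instead. Its
second half uses the private markers of~\cite{CDI,CintioliIP}.

\begin{lemma}\label{lem:translation}
FIP is Weihrauch equivalent to the following problem: given an
enumeration of a complex, enumerate a maximal centered set.
\end{lemma}

\begin{proof}
Given a family $(A_i)$, not all empty, let $\mathcal C$ consist of the
finite $F$ with $\bigcap_{i+1\in F}A_i\ne\varnothing$, the empty
intersection being $\N$. If $M$ is maximal $\mathcal C$-centered, then
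$I=\{i:i+1\in M\}$ is nonempty, and an enumeration of $M$ yields one
of $I$. The set $I$ is maximal among sets of indices all of whose
finite subfamilies have nonempty intersection. Hence $\{A_i:i\in I\}$
is a solution.

Conversely, list the members of $\mathcal C$ as $F_0,F_1,\ldots$ and
the elements of $\bigcup\mathcal C$ as $v_0,v_1,\ldots$, allowing
repetitions. Put
\[
A_i=\{2i\}\cup\{2s+1:v_i\in F_s\}.
\]
Finitely many of these sets have a common element exactly when the
corresponding $v_i$ form a member of $\mathcal C$. The index of each
set in a solution can be read from its even element, and the
corresponding $v_i$ enumerate a maximal centered set.
\end{proof}

Fix a computable well-order $L$ of type $\alpha\ge1$, and identify its
elements with the ordinals below $\alpha$. For a partial function $K$
from $L\times\N$ to $\N$, let $K_a=K(a,\cdot)$ be its $a$th
\emph{row}, and let $K\restr a$ be its restriction to the rows $b<a$.

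A \emph{computable iteration} along $L$ is an oracle machine that, on
input $a\in L$ and with oracle $K\restr a$, enumerates a complex
$\mathcal C_a(K)$. With a partial oracle, only computations whose
queries are all answered are counted. We close the enumerated
collection under the required operations, so that it is a complex for
every $K$. Thus $\mathcal C_a(K)$ depends only on $K\restr a$, grows
with $K$, and is the union of the $\mathcal C_a(f)$ over finite
$f\subseteq K$.

For $\beta\le\alpha$, a \emph{$\beta$-run} is a function $K$ on
$\beta\times\N$ such that, for each $a<\beta$, the row $K_a$
enumerates a maximal $\mathcal C_a(K)$-centered set. A \emph{run} is
an $\alpha$-run. The iteration is fixed from now until
Section~\ref{sec:two}.

A \emph{condition} is a finite partial function $p$ whose rows are
finite strings and which satisfies $\ran p_a\in\mathcal C_a(p)$ for
all $a$. The set of conditions is c.e., and conditions are extended by
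inclusion. For $a<\alpha$, define
\[
p\sim_a q\iff p\restr a=q\restr a\ \text{ and }\ \ran p_a=\ran q_a.
\]
Let $\sim_\alpha$ be equality. These are equivalence relations, and
$p\sim_b q$ implies $p\sim_a q$ whenever $a\le b$.

\begin{lemma}\label{lem:conditions}
\leavevmode
\begin{enumerate}
\item Every finite subset of a run $J$ is contained in a condition
$r\subseteq J$.
\item Let $p$ be a condition, let $\beta<\alpha$, and let $K$ be a
$\beta$-run containing $p\restr\beta$. If $S\supseteq\ran p_\beta$ is
$\mathcal C_\beta(K)$-centered, then there is a run
$J\supseteq K\cup p$ with $S\subseteq\ran J_\beta$. In particular,
every condition is contained in a run.
\item Let $q,r$ be conditions and $a<\alpha$. If
$q\restr a\subseteq r$ and $\ran q_a\subseteq\ran r_a$, then one can
compute a condition $q'\supseteq q$ with $q'\sim_a r$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f\subseteq J$ be finite and nonempty. We use induction on its
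last nonempty row $a$. Take a finite prefix $\sigma$ of $J_a$
containing $f_a$, and a finite $g\subseteq J\restr a$ with
$\ran\sigma\in\mathcal C_a(g)$. By induction, $g\cup(f\restr a)$ is
contained in a condition $r'\subseteq J$. Add $\sigma$ as row $a$ to
$r'\restr a$.

(2) Define $J_a$ for $a\ge\beta$ by recursion. Since
$p\restr a\subseteq J\restr a$, the set $\ran p_a$ is
$\mathcal C_a(J\restr a)$-centered. Extend it, or $S$ if $a=\beta$, to
a maximal centered set. Let $J_a$ be an enumeration of that set
beginning with $p_a$.

(3) Put $q'\restr a=r\restr a$, $q'_a=q_a\cat r_a$, and $q'_b=q_b$ for
$b>a$. Then $q'\supseteq q$ and $\ran q'_a=\ran r_a$. The rows up to
$a$ satisfy the definition of a condition because $r$ does. The later
rows satisfy it because $\mathcal C_b(q)\subseteq\mathcal C_b(q')$.
\end{proof}

We call the operation in (3) \emph{lifting}. It applies in particular
when $q\sim_a r'$ for some $r'\subseteq r$.

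A set of conditions is \emph{open} if it is closed under extension,
and \emph{dense} if it contains an extension of every condition. By
(1) and (2), an open set $D$ is dense provided that every run contains
a member of $D$.

\section{Rank and local constancy}

We treat functionals and closed sets together. A \emph{postprocessor}
$P$ is an oracle machine that, with oracle $K$, enumerates cylinders
whose union is the complement of a set $P^K\subseteq\Cantor$, subject
to $P^J\ne\varnothing$ for every run $J$. The sets $P^K$ decrease as
$K$ grows. For conditions $q$, the sets $P^q$ are uniformly $\Pi^0_1$
classes, and they are nonempty by Lemma~\ref{lem:conditions}(2).

Replacing outputs by their graphs, we assume that all functionals have
values in $\{0,1\}$. A functional $\Phi$ that is total on runs is
regarded as the postprocessor that excludes the reals disagreeing with
some convergent computation. Its class at $K$ is $\{\Phi^K\}$ whenever
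$\Phi^K$ is total.

Two conditions $q,r$ \emph{split} if $P^q\cap P^r=\varnothing$. This
relation is c.e.\ by compactness, and it is preserved under extension.
The \emph{rank} of a condition $p$ is
\[
\rk_P(p)=\min\{\beta\le\alpha:\text{no two $\sim_\beta$-equivalent
extensions of $p$ split}\}.
\]
The minimum exists because no condition splits with itself. Rank does
not increase under extension. Call $p$ \emph{stable} for $P$ if all
its extensions have the same rank. Every condition has a stable
extension, namely an extension of least rank, and extensions of stable
conditions are stable.

The next lemma shows that, to produce an output, it is enough to
answer correctly the calls below the rank. For a functional, one call,
and rank zero, it is essentially the argument of
\cite[Lemma~3]{CintioliW}.

\begin{lemma}\label{lem:replace}
Let $p\subseteq q_0\subseteq q_1\subseteq\cdots$ be conditions with
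union $Q$, and suppose that $Q\restr\beta$ is a $\beta$-run. Then
there is a run $J$ such that $P^J\cap P^Q\ne\varnothing$ for every
postprocessor $P$ with $\rk_P(p)\le\beta$.
\end{lemma}

\begin{proof}
If $\beta=\alpha$, take $J=Q$. Otherwise, $\ran Q_\beta$ is
$\mathcal C_\beta(Q)$-centered, since each of its finite subsets lies
in $\mathcal C_\beta(q_n)$ for some $n$. By
Lemma~\ref{lem:conditions}(2), there is a run
$J\supseteq(Q\restr\beta)\cup p$ with
$\ran Q_\beta\subseteq\ran J_\beta$.

Let $\rk_P(p)\le\beta$. By compactness, it suffices to show that
$P^f\cap P^{q_n}\ne\varnothing$ for each finite $f\subseteq J$ and
each $n$. Lemma~\ref{lem:conditions}(1) gives a condition
$r\subseteq J$ such that
\[
f\cup p\cup(q_n\restr\beta)\subseteq r,
\qquad
\ran(q_n)_\beta\subseteq\ran r_\beta.
\]
Lift $q_n$ to $q'\sim_\beta r$. Both $q'$ and $r$ extend $p$, so they
do not split. Therefore
\[
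P^f\cap P^{q_n}\supseteq P^r\cap P^{q'}\ne\varnothing.\qedhere
\]
\end{proof}

\section{From splitting to coding}

Below the rank of a stable condition, splittings are always available.
We use them both to obtain maximality and to code a set into the
output.

\begin{lemma}\label{lem:coding}
Let $p$ be stable for $P$, with rank $\beta$, and let $(D_n)$ be
uniformly c.e.\ dense open sets of conditions. If $\beta=0$, let
$C=\varnothing$. If $\beta>0$, let $C$ be any set that computes a
$1$-generic. Then there is a $C$-computable chain of conditions
$p\subseteq q_0\subseteq q_1\subseteq\cdots$, with union $Q$, such
that:
\begin{enumerate}
\item each $D_n$ contains a member of the chain;
\item $Q\restr\beta$ is a $\beta$-run;
\item every member of $P^Q$ computes $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\beta=0$, meet the sets $D_n$ one after another by search. Suppose
from now on that $\beta>0$. For each $a$ and $l$, add to the list
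$(D_n)$ the set of conditions whose row $a$ has length at least $l$.
This set is dense, since $0$ can be appended to any row. Thus (1) will
ensure that $Q$ is total.

Choose a computable sequence $b_0\le b_1\le\cdots$ of ordinals below
$\beta$ such that every $a<\beta$ is at most some $b_k$. The running
maxima of a computable listing of $\{a:a<\beta\}$ will do.

An \emph{array of height $n$} is a family $t=(t(\nu))_{\nu\in2^n}$ of
conditions extending $p$ such that, for all $k\le n$,
\[
\mu\restr k=\nu\restr k\ \Longrightarrow\ t(\mu)\sim_{b_k}t(\nu).
\]
Arrays of the same height are extended entrywise. The index $\nu$ will
be a prefix of $C$. The equivalences ensure that the question whether
an index can be added to a given row depends only on boundedly many
bits of $C$. We need two operations on arrays.

\smallskip
\noindent\emph{Propagation.}
Given an array $t$ and a condition $r\supseteq t(\nu)$, one can
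compute an array $t'$ extending $t$ with $t'(\nu)=r$.

We prove this by induction on the height, simultaneously for all
nondecreasing sequences $(b_k)$. Height zero is trivial. Otherwise,
divide $t$ into two halves according to the first bit of the index.
Each half is an array for the sequence $(b_{k+1})$. Apply the
induction hypothesis to $r$ and the half containing $\nu$. Choose an
entry $w$ of the other half. Since $w\sim_{b_0}t(\nu)\subseteq r$, we
can lift $w$ to $w'\sim_{b_0}r$. Apply the induction hypothesis to
$w'$ and that half. The new entries within each half are
$\sim_{b_1}$-equivalent, and hence $\sim_{b_0}$-equivalent. As
$w'\sim_{b_0}r$, all the new entries are $\sim_{b_0}$-equivalent, so
together they form an array.

\smallskip
\noindent\emph{Doubling.}
Given an array $t$ of height $n$, one can compute arrays $t^0,t^1$
extending $t$ such that, for each $\nu$, the conditions $t^0(\nu)$ and
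$t^1(\nu)$ are $\sim_{b_n}$-equivalent and split.

Treat the strings $\nu\in2^n$ in turn. The current entry at $\nu$ has
rank $\beta>b_n$, by stability. We can therefore find extensions
$x_\nu\sim_{b_n}y_\nu$ of it that split. Propagate $x_\nu$ and go on
to the next string. Let $t^0$ be the final array. Since
$y_\nu\sim_{b_n}x_\nu\subseteq t^0(\nu)$, we can lift $y_\nu$ to a
condition $t^1(\nu)\sim_{b_n}t^0(\nu)$. The family $t^1$ is an array,
because $\sim_{b_n}$ refines $\sim_{b_k}$ for $k\le n$.

For the same reason, the family $\nu\cat j\mapsto t^j(\nu)$ is an
array of height $n+1$. We call it the \emph{merge} of $t^0$ and $t^1$.

\smallskip
\noindent\emph{The tree.}
A \emph{task} is a triple $(a,i,\rho)$ with $i\in\N$,
$\rho\in2^{<\omega}$, and $a\le b_{|\rho|}$. Computably assign to each
level $n$ a task with $|\rho|\le n$, so that each task is assigned to
infinitely many levels.

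We define a partial computable map $\tau\mapsto t_\tau$ from binary
strings to arrays, with $t_\tau$ of height $|\tau|$. The only entry of
$t_\varnothing$ is $p$. Suppose that $t_\tau$ is defined, that
$|\tau|=n$, and that level $n$ has task $(a,i,\rho)$. Put
$\mu=\rho\cat0^{n-|\rho|}$.
\begin{enumerate}
\item[(a)] Double $t_\tau$ to obtain arrays $u^0,u^1$.
\item[(b)] Put $v^0=u^0$. Search for a condition $r\supseteq u^1(\mu)$
with $i\in\ran r_a$. If one is found, propagate it through $u^1$ to
obtain $v^1$. Otherwise $v^1$ is undefined.
\item[(c)] For each $j$ such that $v^j$ is defined, extend the entries
of $v^j$ into $D_n$ one at a time, propagating each extension. Double
the result, and let $t_{\tau\cat j}$ be the merge of the two arrays
obtained.
\end{enumerate}
The computation of $t_{\tau\cat0}$ does not wait for the search in
(b). The domain $T$ of this map is a c.e.\ tree. If $\tau\in T$, then
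$\tau\cat0\in T$, and $\tau\cat1\in T$ exactly when the search in (b)
succeeds.

\smallskip
\noindent\emph{The path.}
We claim that $C$ computes a path $Z$ through $T$ such that every task
is assigned to some level $n$ with
\begin{equation}\label{eq:path}
Z(n)=1\qquad\text{or}\qquad(Z\restr n)\cat1\notin T.
\end{equation}
We use the block coding of \cite[Lemma~5]{CintioliW}; see also
\cite[Lemma~2.1]{DDGT}. Let $G\le_T C$ be $1$-generic, and write
$G=0^{k_0}10^{k_1}1\cdots$. Put $Z(n)=1$ if $(Z\restr n)\cat1$ is
enumerated into $T$ within $k_n$ steps, and $Z(n)=0$ otherwise.

Fix a task. Let $U$ be the computable set of finite strings whose
complete blocks produce, by this rule, the value $1$ at some level
assigned to the task. Suppose that \eqref{eq:path} fails at all these
levels. Then no prefix of $G$ lies in $U$. However, for each such
level $n$, the first $n$ blocks of $G$ followed by a sufficiently long
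block form a string in $U$. So every prefix of $G$ has an extension in
$U$, contrary to genericity. This proves the claim.

\smallskip
\noindent\emph{Verification.}
Put
\[
q_n=t_{Z\restr n}(C\restr n).
\]
This is a $C$-computable chain, and $q_{n+1}\in D_n$. Thus (1) holds.

For (2), fix $a<\beta$. The row $Q_a$ is total, and its range is
$\mathcal C_a(Q)$-centered. Suppose that $\ran Q_a\cup\{i\}$ is also
centered. We must show that $i\in\ran Q_a$. Choose $k$ with
$a\le b_k$, and a level $n$ that is assigned the task
$(a,i,C\restr k)$ and satisfies \eqref{eq:path}. Use the notation of
(a) and (b) at $\tau=Z\restr n$, and put $\nu=C\restr n$. The strings
$\mu$ and $\nu$ agree on their first $k$ bits. Hence, in every array
of height $n$, the entries at $\mu$ and $\nu$ are $\sim_a$-equivalent.

Suppose that $Z(n)=0$, and put $w=u^1(\mu)$. Then
\[
w\sim_a u^1(\nu)\sim_a u^0(\nu)\subseteq Q.
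\]
It follows that $w\restr a\subseteq Q$ and that
$\ran w_a\cup\{i\}\in\mathcal C_a(Q)$. Choose $m$ so large that
$w\restr a\subseteq q_m$ and
$\ran w_a\cup\{i\}\in\mathcal C_a(q_m)$. Define $r$ by
\[
r\restr a=q_m\restr a,\qquad r_a=w_a\cat i,\qquad
r_b=w_b\quad(b>a).
\]
This is a condition extending $w$. So the search in (b) succeeds and
$\tau\cat1\in T$, contradicting \eqref{eq:path}. Therefore $Z(n)=1$,
and
\[
i\in\ran v^1(\mu)_a=\ran v^1(\nu)_a\subseteq\ran Q_a.
\]

For (3), let $Y\in P^Q$. Given two conditions that split, one of which
is contained in $Q$, the real $Y$ can determine which one it is: wait
until $Y$ is excluded from one of the two $\Pi^0_1$ classes. We use
this to compute $Z$ and $C$ by recursion. Suppose that
$\tau=Z\restr n$ and $\nu=C\restr n$ are known. Compute $u^0,u^1$ as
in (a). The conditions $u^0(\nu)$ and $u^1(\nu)$ split, and
$u^{Z(n)}(\nu)\subseteq Q$, so $Y$ determines $Z(n)$. Now compute
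$t_{Z\restr(n+1)}$. Its entries at $\nu\cat0$ and $\nu\cat1$ split,
and its entry at $\nu\cat C(n)$ is contained in $Q$. So $Y$ determines
$C(n)$.
\end{proof}

\section{Two maps from maximal sets to reals}\label{sec:two}

The alternative between a generic path and a decoding of the jump, and
the truncated sets used for the decoding, are due to Cholak, Downey,
and Igusa~\cite[Sections~2--3]{CDI}. We add the observation that all
the relevant decoders are total and err in only one direction. They
can therefore be combined into a single functional.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Everything below is uniform in $X$. Let $(O_e)$ be a standard listing
of the $\Sigma^0_1(X)$ subsets of $\Cantor$, with $O_0=\Cantor$ and
with increasing clopen approximations $O_{e,s}$. Let $X'_s$ be the
usual enumeration of $X'$. The collection
\[
\mathcal U^X=\Bigl\{F\subseteq\N\text{ finite}:
\bigcap_{e\in F}O_e\ne\varnothing\Bigr\}
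\]
is an $X$-c.e.\ complex. By Lemma~\ref{lem:translation}, it is enough
to define the two outputs from $X$ and an enumeration $J$ of a maximal
$\mathcal U^X$-centered set $M$.

By maximality, $e\in M$ if and only if $O_e$ meets every finite
intersection of classes with indices in $M$. This depends only on the
class $O_e$, which we then call \emph{selected}. Selection is c.e.\ in
$J$.

If a cylinder $[\sigma]$ is selected, then exactly one of
$[\sigma\cat0]$ and $[\sigma\cat1]$ is selected. Indeed, they are
disjoint, and if each missed some finite intersection of selected
classes, then so would $[\sigma]$. Thus $J$ computes a real $G_0$ all
of whose cylinders are selected. This is the first output.

Suppose that $G_0$ belongs to every selected class. Then each finite
intersection of selected classes is a neighborhood of $G_0$. So every
$O_e$ whose closure contains $G_0$ is selected, and therefore contains
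$G_0$. This says that $G_0$ is $1$-generic relative to $X$.

To define the second output, put
\[
V_{e,n}=\bigcup\{O_{e,s}:n\notin X'_s\}.
\]
For $e\in M$, compute a set $H_e$ as follows. On input $n$, wait until
$n$ enters $X'$ or $V_{e,n}$ is seen to be selected. Put $n$ into
$H_e$ if the former happens first. The wait ends, because
$V_{e,n}=O_e$ when $n\notin X'$. Clearly $H_e\subseteq X'$.

If $e\in M$ and $G_0\notin O_e$, then $H_e=X'$. Indeed, for $n\in X'$
the class $V_{e,n}$ is clopen and omits $G_0$. It thus misses a
selected cylinder and is not selected. Consequently, the set
\[
H=\{n:(\exists l\le n)\ n\in H_{J(l)}\}
\]
is computable uniformly in $X\oplus J$, is contained in $X'$, and
differs only finitely from $X'$ if $G_0$ is not $1$-generic relative
to $X$.

Let $(W_e)$ list the $X$-c.e.\ sets of strings, and let $\sigma_0$ be
empty. At step $s=\langle e,l\rangle$, use padding to compute a number
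$n_s\ge s$ such that $n_s\in X'$ if and only if $\sigma_s$ has an
extension in $W_e$. If $n_s\in H$, find such an extension $\tau$ and
put $\sigma_{s+1}=\tau\cat0$. Otherwise put
$\sigma_{s+1}=\sigma_s\cat0$. Every search ends because
$H\subseteq X'$, so $G_1=\bigcup_s\sigma_s$ is total. If
$X'\setminus H$ is finite, each $W_e$ is treated at some step at which
the answer is correct. In that case $G_1$ is $1$-generic relative
to $X$.
\end{proof}

\section{Proofs of the main theorems}

We first combine Lemmas~\ref{lem:replace} and~\ref{lem:coding} for a
pair of functionals.

\begin{lemma}\label{lem:compare}
Let $\Phi,\Psi$ be total on all runs of a computable iteration. Let
$p$ be stable for $\Phi$, and suppose that
$\rk_\Psi(p)\le\rk_\Phi(p)$. Let $C=\varnothing$ if $\rk_\Phi(p)=0$,
and otherwise let $C$ be any set that computes a $1$-generic. Then
there is a run $J$ with
\[
\Psi^J\le_T\Phi^J\equiv_T C.
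\]
\end{lemma}

\begin{proof}
Let $D_n$ be the set of conditions $q$ for which both $\Phi^q(n)$ and
$\Psi^q(n)$ converge. These sets are uniformly c.e.\ and open, and
they are dense by totality on runs. Apply Lemma~\ref{lem:coding} to
$\Phi$. The reals $\Phi^Q$ and $\Psi^Q$ are total and computable in
$C$, and $\Phi^Q$ computes $C$. Lemma~\ref{lem:replace}, with
$\beta=\rk_\Phi(p)$, gives one run $J$ such that $\Phi^J=\Phi^Q$ and
$\Psi^J=\Psi^Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $p$ stable for $\Phi$, and apply Lemma~\ref{lem:compare} with
$\Psi=\Phi$. The first alternative holds if $\rk_\Phi(p)=0$, and the
second holds otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
Suppose that functionals $\Phi_x$ realize $(E,\le)$ on an iteration of
length $\alpha$. List $E$ as $x_0,x_1,\ldots$, and choose conditions
$p_0\subseteq p_1\subseteq\cdots$ with $p_n$ stable for $\Phi_{x_n}$.
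Let $h(x_n)\le\alpha$ be the rank of $p_n$ for $\Phi_{x_n}$. Every
later $p_m$ is also stable for $\Phi_{x_n}$, with the same rank.

If $h(x)\le h(y)$, then Lemma~\ref{lem:compare}, applied to a
sufficiently late $p_m$, gives a run with
$\Phi_x^J\le_T\Phi_y^J$. Hence $x\le y$. By antisymmetry, $h$ is
injective. Since any two values of $h$ are comparable, $h$ is an order
embedding of $E$ into $\alpha+1$.

For the converse, take a computable well-order of type $\alpha$, and
let the complex at call $a$ be $\mathcal U^{J\restr a}$. Here
$J\restr a$ is identified with its graph. By the proof of
Theorem~\ref{thm:two}, on every run the join of $J\restr a$ and $J_a$
computes a real that is $1$-generic relative to $J\restr a$. So
$J_a\nleq_T J\restr a$. The functionals $J\mapsto J\restr\beta$, for
$\beta\le\alpha$, therefore realize $\alpha+1$. Subfamilies of them
realize all smaller order types.
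\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Suppose that $P^J$ consists of $1$-generics for every run $J$. List
the eventually zero reals as $z_0,z_1,\ldots$, and put
$D_n=\{q:z_n\notin P^q\}$. These sets are uniformly c.e.\ and open.
They are dense because $z_n\notin P^J$ for every run $J$.

Choose $p$ stable for $P$, with rank $\beta$. Apply
Lemma~\ref{lem:coding}, taking $C=\varnothing'$ if $\beta>0$. If
$\beta=0$, then $P^Q$ is a $\Pi^0_1$ class that omits every $z_n$. Its
complement is dense and effectively open, and so contains every
$1$-generic. If $\beta>0$, then every member of $P^Q$ computes
$\varnothing'$. In neither case does $P^Q$ contain a $1$-generic. But
by Lemma~\ref{lem:replace}, $P^Q$ meets $P^J$ for some run $J$, a
contradiction.
\end{proof}

\begin{remark}
These proofs relativize to any oracle $X$. The well-order, the
iteration, and the functionals may use $X$. Computability and
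genericity are then understood relative to $X$, and reals are compared
after joining them with $X$.
\end{remark}

\section{Consequences for Weihrauch reducibility}\label{sec:weihrauch}

For a nonempty computable well-order $L$, let $\FIP^{[L]}$ be the
following problem: given an oracle $X$ and an index for an
$X$-computable iteration along $L$, find a run. By
Lemma~\ref{lem:translation}, applied to each call, a finite $L$ with
$n$ elements gives the $n$-fold compositional product
$\FIP*\cdots*\FIP$ of~\cite{BP}. In the same way, Brattka's infinite
loop $\FIP^\infty$~\cite{Brattka} reduces to $\FIP^{[\omega]}$.
Iteration of problems along ordinals was considered by
Pauly~\cite{Pauly}; we use only the definition just given.

\begin{corollary}\label{cor:gen}
For every nonempty computable well-order $L$,
\[
\OneGEN\nleq_{\W}\WKL*\FIP^{[L]}.
\]
In particular, $\OneGEN\nleq_{\W}\FIP^\infty$, and $\OneGEN$ is not
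reducible to FIP in the generalized Weihrauch sense of Hirschfeldt and
Jockusch~\cite{HJ}.
\end{corollary}

\begin{proof}
Apply a supposed reduction to the input $\varnothing$. We obtain a
computable iteration such that each run $J$ uniformly computes an
infinite binary tree, together with a functional that sends all paths
of the tree to $1$-generics. Let $P^J$ be the image of the set of
paths. It is nonempty and compact. Its complement is enumerated
uniformly from $J$ by listing $[\sigma]$ whenever, at some level of
the tree, all nodes give outputs incompatible with $\sigma$. This
contradicts Theorem~\ref{thm:closed}.

A generalized Weihrauch reduction makes finitely many calls, their
number depending on the answers, and then computes a solution. Making
all subsequent calls trivial turns it into a reduction to
$\FIP^{[\omega]}$.
\end{proof}

The same proof excludes continuous reductions that use any countable
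well-order of calls. Take as input an oracle $X$ that computes the
well-order and codes for the continuous maps, and relativize to $X$.

Call a problem $\mathsf P$ \emph{degree-invariant} if, whenever $Y$
solves an instance $X$ and $X\oplus Y\equiv_T X\oplus Z$, the real $Z$
also solves $X$.

\begin{corollary}\label{cor:classification}
Let $\mathsf P$ be a degree-invariant problem such that no instance
$X$ has an $X$-computable solution. The following are equivalent.
\begin{enumerate}
\item $\mathsf P\le_{\W}\FIP$.
\item $\mathsf P\le_{\W}\FIP^{[L]}$ for some nonempty computable
well-order $L$.
\item For each instance $X$, every $Y$ such that $X\oplus Y$ computes
a $1$-generic relative to $X$ is a solution.
\end{enumerate}
\end{corollary}

\begin{proof}
Lemma~\ref{lem:translation} shows that (1) implies (2). Assume (2),
and fix an instance $X$. In Theorem~\ref{thm:main} relativized to $X$,
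the first alternative is excluded. So, for $Y$ as in (3), there is a
solution $Z$ with $X\oplus Z\equiv_T X\oplus Y$, and invariance gives
(3). Finally, under (3), the join of the two outputs in
Theorem~\ref{thm:two} is a solution, which gives (1).
\end{proof}

Further calls thus give nothing new for such problems. They do,
however, increase the Weihrauch degree.

\begin{corollary}\label{cor:hierarchy}
If the order type of $L$ is greater than that of $L'$, then
$\FIP^{[L]}\nleq_{\W}\FIP^{[L']}$. In particular,
\[
\FIP<_{\W}\FIP*\FIP<_{\W}\FIP*\FIP*\FIP<_{\W}\cdots.
\]
\end{corollary}

\begin{proof}
Let $\alpha>\alpha'$ be the two order types. The proof of
Theorem~\ref{thm:orders} gives a computable iteration along $L$ that
realizes $\alpha+1$. Applying a reduction to this instance would give
a computable iteration of length $\alpha'$ that realizes $\alpha+1$.
This contradicts Theorem~\ref{thm:orders}.
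\end{proof}

\section{Representations and scope}

The freedom to enumerate a maximal set in different orders is
essential. The characteristic function of a maximal
$\mathcal U^X$-centered set computes $X'$ uniformly. Indeed, given
$n$, consider an index for the class that equals $\Cantor$ if
$n\in X'$ and is empty otherwise. For enumerations, by contrast,
Theorem~\ref{thm:main} says that a functional all of whose outputs are
noncomputable must sometimes output a real above any prescribed set.

The negative results use only that the admissible finite sets form a
c.e.\ complex. They therefore apply also to the principle
$2\mathrm{IP}$, which asks for a maximal pairwise intersecting
subfamily.

Theorem~\ref{thm:two} holds for $2\mathrm{IP}$ as well. To see this,
replace $\mathcal U^X$ by the family constructed in~\cite{CintioliIP}.
A solution of that family uniformly computes a path
\cite[Lemma~5.1]{CintioliIP} and enumerates a set of selected labels
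$B_{e,j,\nu}$. For fixed $(e,\nu)$, the labels with $j\notin X'$ have
the same support, so either all or none of them are selected
\cite[Lemma~5.3]{CintioliIP}. If the path is not $1$-generic relative
to $X$, then for some $(e,\nu)$ the label $B_{e,j,\nu}$ is selected
exactly when $j\notin X'$ \cite[Lemma~7.1]{CintioliIP}. Fix an index
$j_\infty$ that never halts. For each pair with $B_{e,j_\infty,\nu}$
selected, define a total decoder as in Section~\ref{sec:two}. Put $n$
into $H$ if it is accepted by a decoder whose pair has appeared by
step $n$. The construction of $G_1$ is then unchanged.

Finally, Corollary~\ref{cor:gen} allows weak K\H{o}nig's lemma only
after all the calls to FIP. Our argument does not cover FIP instances
that depend on an earlier choice of a path, and we do not know whether
$\OneGEN\le_{\W}\FIP*\WKL$.

\end{document}
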